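# Random geometric graphs with location-dependent radii: limit laws for every density, and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join each of about $n$ independent points with density $f$ to all points in the ball around it of probability $c\log n/n$. Let $d_n$ be the least $c$ for which no vertex has out-degree zero. Iyer and Thacker proved that $d_n\to1$ almost surely when $f$ is continuous, and proved a Poisson limit under further conditions. We remove all conditions on $f$. For every density and every norm, the number of vertices of out-degree less than $k$ is asymptotically Poisson in the critical window. This solves a problem of Györfi, Henze and Walk. We also determine the exact almost sure fluctuations of $d_n$ for every density. Finally, we find the order of the worst-case error in the Poisson limit, which answers a question of Chenavier, Henze and Otto.

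## 1. Introduction

### 1.1 Setting

Fix $d,k\ge1$ and a norm on $\mathbb R^d$, with closed balls $B(x,r)$. Let $X_1,X_2,\dots$ be i.i.d. with law $\mu$ and Lebesgue density $f$, and put $\mathcal X_m=\{X_1,\dots,X_m\}$. We consider the sample $\mathcal X_{N_n}$. In the *binomial model* $N_n=n$. In the *Poisson model* $N_n$ is $\mathrm{Po}(n)$ and independent of the $X_i$.

For $0<p<1$, let $r_p(x)$ be the least $r$ with $\mu(B(x,r))=p$, and put $B_p(x)=B(x,r_p(x))$. The function $r_p$ is 1-Lipschitz. For a finite set $\xi$, let
$$I_p(\xi)=\{x\in\xi:\ B_p(x)\text{ contains fewer than $k$ points of }\xi\setminus\{x\}\}.$$
These are the vertices of out-degree less than $k$ in the graph of Iyer and Thacker [IT].

Put $U(x,y)=\mu(B(x,\|x-y\|))$. For each $x$, the variable $U(x,X_1)$ is uniform on $[0,1]$, and
$$U(x,y)<p\ \Longrightarrow\ y\in B_p(x)\ \Longrightarrow\ U(x,y)\le p. \tag{1}$$
So $I_p(\mathcal X_{N_n})$ is almost surely the set of sample points whose $k$th nearest neighbour ball has probability greater than $p$. Let $M_n$ be the largest probability of a $k$th nearest neighbour ball in $\mathcal X_{N_n}$. When $N_n>k$,
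$$M_n>p\ \Longrightarrow\ I_p(\mathcal X_{N_n})\ne\emptyset\ \Longrightarrow\ M_n\ge p. \tag{2}$$
Thus, for $k=1$, the critical parameter of [IT] is $d_n=nM_n/\log n$.

For fixed $\beta\in\mathbb R$, put
$$p_n=\frac{\log n+(k-1)\log\log n-\log (k-1)!+\beta}{n},\qquad W_n=\#I_{p_n}(\mathcal X_{N_n}),$$
and let $\Delta_n(f)=d_{TV}(W_n,\mathrm{Po}(e^{-\beta}))$.

### 1.2 Previous results

- **Iyer and Thacker** [IT] treat $k=1$, the Poisson model, $\ell_p$ norms and continuous $f$. They prove that $d_n\to1$ almost surely (Theorem 1.1). They prove that $\Delta_n(f)\to0$ under two further conditions, on the overlap of balls and on the mass of enlarged balls (Theorems 1.5 and 1.6).
- **Györfi, Henze and Walk** [GHW], building on work of Henze [H], prove the Poisson limit for $k=1$ in the Euclidean binomial model, under an overlap condition and a doubling condition. For arbitrary $f$ they prove an upper tail bound for $M_n$. They leave as "a challenging problem" whether the Poisson and Gumbel limits hold without any condition on the density.
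- **Chenavier, Henze and Otto** [CHO] prove $\Delta_n(f)=O(\log\log n/\log n)$ for every $k$ in the Euclidean binomial model, when $f$ has support $[0,1]^d$ and is bounded away from $0$ and $\infty$ there. They ask whether this theorem holds for densities that are not bounded away from zero. **Bobrowski, Schulte and Yogeshwaran** [BSY] prove point process versions, also for densities bounded away from $0$ and $\infty$.

### 1.3 New results

**Theorem 1.** For every density $f$, every norm, every $k\ge1$ and $\beta\in\mathbb R$, and in both models,
$$\sup_{A\text{ Borel}}d_{TV}\Big(\#\big(I_{p_n}(\mathcal X_{N_n})\cap A\big),\ \mathrm{Po}\big(e^{-\beta}\mu(A)\big)\Big)\longrightarrow0 .$$
In particular $\Delta_n(f)\to0$ and $P(M_n\le p_n)\to\exp(-e^{-\beta})$.

This solves the problem of [GHW] and removes every hypothesis on $f$ from Theorems 1.5 and 1.6 of [IT]. It also shows that $(d_n-1)\log n$ always has a Gumbel limit.

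**Theorem 2.** Let $k=1$. Let $N_n$ be any random integers such that, almost surely, $|N_n-n|\le n^{2/3}$ for all large $n$. For every density and every norm, almost surely,
$$\limsup_{n\to\infty}\frac{(d_n-1)\log n}{\log\log n}=2,\qquad \liminf_{n\to\infty}\big[(d_n-1)\log n+\log\log\log n\big]=-\log2 .$$

The hypothesis on $N_n$ holds in the binomial model, and in the Poisson model under any coupling of the $N_n$. Theorem 2 therefore replaces the law $d_n\to1$ of [IT] by its exact fluctuations, without assuming continuity. The constants are those found by Devroye [De] for the largest uniform spacing on $[0,1]$.

For $1<L\le\infty$, let $\mathcal F_L$ be the set of densities that vanish outside $[0,1]^d$ and satisfy $f\le L$ a.e. Put $\alpha=2/(d+1)$ and
$$\rho_n=\begin{cases}(\log n)^{-\alpha}&\text{if $k=1$, and either $L<\infty$ or $d=1$,}\\ 1&\text{otherwise.}\end{cases}$$

**Theorem 3.** In both models the following hold.

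(a) For every norm, $\sup_{f\in\mathcal F_L}\Delta_n(f)=O(\rho_n)$. If $d=k=1$, the supremum may be taken over all densities on $\mathbb R$.

(b) For the Euclidean norm, $\liminf_n\rho_n^{-1}\sup_{f\in\mathcal F_L}\Delta_n(f)>0$.

(c) For the Euclidean norm and any positive sequence $\varepsilon_n\to0$, there is an $f\in\mathcal F_L$ with support exactly $[0,1]^d$ such that $\Delta_n(f)>\varepsilon_n\rho_n$ for infinitely many $n$.

This answers the question of [CHO]. Without the lower bound on $f$, their Poisson limit always survives, but their rate survives if and only if $d=k=1$. For $k\ge2$, convergence can be arbitrarily slow even for bounded densities.

The earlier conditions ask that *all* pairs of nearby balls behave well. However, a point added at $x$ has small out-degree with a probability that does not depend on $x$. Any set of centres of small $\mu$-measure can therefore be discarded, and Lebesgue's differentiation theorem handles the rest. This gives Theorem 1. In Theorem 2 the discarded centres must also be controlled, which we do with a correlation inequality. Theorem 3 rests on a bound for the mass of points of small half-space depth and on matching constructions.

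## 2. Tools

When $p$ is fixed, write $r_x=r_p(x)$ and $B_x=B_p(x)$, and write $x\sim y$ if $B_x\cap B_y\neq\emptyset$. Lebesgue measure is denoted by $|\cdot|$.

Let $\tau_1<\tau_2<\cdots$ be the arrival times of a unit rate Poisson process independent of everything else. Put $\Pi_s=\{X_i:\tau_i\le s\}$, which is a Poisson process with intensity $s\mu$. We use the notation
$$q_k(t)=P(\mathrm{Po}(t)<k),\qquad t=np,\qquad q=q_k(t),\qquad\lambda=nq .$$
By the Mecke formula [LP, Chapter 4], $E\,\#(I_p(\Pi_n)\cap A)=\lambda\mu(A)$. For $p=p_n$ we have $\lambda\to e^{-\beta}$, with equality when $k=1$.

### 2.1 A covering lemma

The first lemma is a variant of Stone's cone lemma [S] and of the argument that bounds degrees in sphere-of-influence graphs [GPS]. Put $\gamma=2\cdot9^d$.

**Lemma 4.** Let $\nu$ be a finite Borel measure, $z\in\mathbb R^d$ and $r,s\ge0$. Suppose that each point of a Borel set $S$ is the centre of a ball that has radius at least $r$, meets $B(z,r)$, and has $\nu$-measure at most $s$. Then $\nu(S)\le\gamma s$.

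*Proof.* Take $z=0$. By the usual volume argument, the unit ball splits into at most $9^d$ Borel sets of diameter at most $1/2$. By scaling, $B(0,2r)$ splits into at most $9^d$ cells of diameter at most $r$. Split its complement into at most $9^d$ cells according to the piece of the unit ball that contains $x/\|x\|$.

Let $x,x'\in S$ lie in one cell, with $\|x'\|\le\|x\|$. Then $x'$ lies in the ball of $x$. This is clear for an inner cell. For an outer cell it follows from
$$\|x-x'\|\le\|x\|-\|x'\|+\tfrac12\|x'\|\le\|x\|-r .$$
So a compact subset of $S$ within one cell lies in the ball of one of its points of largest norm, and has measure at most $s$. Inner regularity completes the proof. ∎

Taking $\nu=\mu$, $z=y$ and $r=r_y$ gives
$$\mu\{x:\ x\sim y,\ r_x\ge r_y\}\le\gamma p,\qquad\text{and hence}\qquad\mu^2\{(x,y):x\sim y\}\le2\gamma p. \tag{3}$$

### 2.2 Changing the sample size

Put $n^\pm=n\pm n^{3/4}$.

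**Lemma 5.** If $n\ge16$ and $np\le2\log n$, then $s\mapsto I_p(\Pi_s)$ is constant on $[n^-,n^+]$ except with probability at most $C\lambda n^{-1/4}\log n$, where $C$ is absolute.

*Proof.* The set can change only if a point arrives during $(n^-,n^+]$ that either has fewer than $k$ points of $\Pi_{n^-}$ in its ball, or lies in the ball of a member of $I_p(\Pi_{n^-})$. The expected number of such arrivals is at most $2n^{3/4}q_k(n^-p)(1+np)$. Also $q_k(n^-p)\le e^{n^{3/4}p}q\le C\lambda/n$. ∎

By Chebyshev's inequality, $\mathcal X_n=\Pi_s$ for some $s\in[n^-,n^+]$, except with probability $O(n^{-1/2})$. Hence, uniformly in $f$,
$$P\big(I_{p_n}(\mathcal X_n)\ne I_{p_n}(\Pi_n)\big)=O(n^{-1/4}\log n). \tag{4}$$

### 2.3 Upper and lower bounds from Stein's method

Write $\eta=\Pi_n$. For a Borel set $A$, put $W(A)=\#(I_p(\eta)\cap A)$ and
$$b(A)=n^2\iint_{A\times A}\mathbf 1\{x\sim y\}\,P\big(x,y\in I_p(\eta\cup\{x,y\})\big)\,\mu(dx)\mu(dy).$$
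Call $x$ *$\kappa$-clustered* if, conditionally on $x\in I_p(\eta\cup\{x\})$, this set contains another point $y\sim x$ with probability at least $\kappa>0$.

Part (a) below is a standard Chen–Stein bound in the style of [AGG]. Part (b) will give all the lower bounds in Theorem 3.

**Lemma 6.** (a) $d_{TV}\big(W(A),\mathrm{Po}(\lambda\mu(A))\big)\le2\gamma p\lambda^2+b(A)$.

(b) If every point of a Borel set $S$ is $\kappa$-clustered, then
$$P(W(\mathbb R^d)=0)-e^{-\lambda}\ \ge\ \frac{\kappa\lambda e^{-\lambda}}{2(2+2\lambda/\kappa)^2}\,\mu(S)-2\gamma p\lambda^2 .$$

*Proof.* Let $W=W(A)$, and let $\chi_x$ be the indicator that $\#(\eta\cap B_x)<k$. Write $W=F_x+Z_x$, where $Z_x$ counts the points $y\sim x$ and $F_x$ counts the others. Let $Z'_x$ count the points $y\ne x$ of $I_p(\eta\cup\{x\})\cap A$ with $y\sim x$.

The variable $F_x$ depends only on $\eta\setminus B_x$. It is therefore independent of $\chi_x$, and unchanged when $x$ is added. For bounded $g$, the Mecke formula gives
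$$\begin{aligned}E[\lambda\mu(A)g(W+1)-Wg(W)]={}&n\int_Aq\,E[g(1+F_x+Z_x)-g(1+F_x)]\,\mu(dx)\\&+n\int_AE\big[\chi_x\big(g(1+F_x)-g(1+F_x+Z'_x)\big)\big]\,\mu(dx).\end{aligned} \tag{5}$$
Suppose that $|g(w+1)-g(w)|\le1$ for $w\ge1$. By Mecke and (3), the first term has absolute value at most $\lambda^2\mu^2\{x\sim y\}\le2\gamma p\lambda^2$. The second has absolute value at most $b(A)$. The solutions of the Poisson Stein equation for indicator functions satisfy this condition on $g$ [BHJ, Lemma 1.1.1], which proves (a).

For (b), take $A=\mathbb R^d$, $g(0)=0$ and $g(w)=\int_0^1v^{w-1}e^{-\lambda v}\,dv$ for $w\ge1$. Then
$$\lambda g(w+1)-wg(w)=\mathbf 1\{w=0\}-e^{-\lambda},\qquad \frac{e^{-\lambda}}{(j+2)^2}\le g(j+1)-g(j+2)\le1\quad(j\ge0).$$
In particular, the second integrand in (5) is nonnegative. By independence and Markov's inequality, $P(F_x>2\lambda/\kappa\mid\chi_x=1)\le\kappa/2$. So for $x\in S$,
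$$P(\chi_x=1,\ Z_x'\ge1,\ F_x\le2\lambda/\kappa)\ge q\kappa/2 .$$
Inserting this in (5) proves (b). ∎

## 3. Proof of Theorem 1

For $0<u\le1$, put $\varepsilon=\frac12(u/2)^d$ and
$$G(p,u)=\Big\{x:\ \int_{B_x}\Big|\frac{f(z)}p-\frac1{|B_x|}\Big|\,dz\le\varepsilon\Big\}.$$

**Proposition 7.** For fixed $f$ and $u$, we have $\mu(G(p,u))\to1$ as $p\to0$. For every Borel set $A\subset G(p,u)$,
$$d_{TV}\big(W(A),\mathrm{Po}(\lambda\mu(A))\big)\le2\gamma p\lambda^2+2\gamma\lambda t\,q_k(\varepsilon t)+4(k-1)\lambda u^d .$$

*Proof.* For $\mu$-almost every $x$, we have $f(x)>0$ and $x$ is a Lebesgue point of $f$. For such $x$, as $p\to0$, we have $r_x\to0$ and $p/|B_x|\to f(x)$. Moreover,
$$\int_{B_x}\big|f-p/|B_x|\big|\le2\int_{B_x}|f-f(x)|=o(|B_x|)=o(p).$$
So $x\in G(p,u)$ for all small $p$, and dominated convergence gives the first claim.

For the second claim we bound $b(A)$. At the cost of a factor 2, assume $r_y\le r_x$. Since $x\in G(p,u)$,
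$$\big|\mu(T)/p-|T|/|B_x|\big|\le\varepsilon\qquad\text{for every Borel }T\subset B_x. \tag{6}$$

*Pairs with $\|x-y\|>ur_x$.* Consider the ball of radius $ur_x/2$ centred at
$$x+(1-u/2)\,r_x\,\frac{x-y}{\|x-y\|}.$$
It lies in $B_x$. Its centre is at distance greater than $r_x+ur_x/2$ from $y$, so it misses $B_y$. By (6), $\mu(B_x\setminus B_y)\ge\varepsilon p$. The probability in $b(A)$ is therefore at most $q\,q_k(\varepsilon t)$. By (3), these pairs contribute at most
$$2n^2\gamma p\,q\,q_k(\varepsilon t)=2\gamma\lambda t\,q_k(\varepsilon t).$$

*Pairs with $\|x-y\|\le ur_x$.* Here $y\in B_x$, so $B_x$ must contain fewer than $k-1$ points of $\eta$. This has probability $q_{k-1}(t)\le(k-1)q/t$. By (6), $\mu(B(x,ur_x))\le2u^dp$. These pairs contribute at most $4(k-1)\lambda u^d$.

Lemma 6(a) completes the proof. ∎

Now take $p=p_n$ and any Borel set $A$. Replacing $A$ by $A\cap G(p,u)$ changes the law of $W(A)$, and the law $\mathrm{Po}(\lambda\mu(A))$, by at most $\lambda\mu(G(p,u)^c)$ each in total variation. Since $t\to\infty$ and $\lambda\to e^{-\beta}$, Proposition 7 gives
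$$\limsup_n\ \sup_A\ d_{TV}\big(W(A),\mathrm{Po}(e^{-\beta}\mu(A))\big)\le4(k-1)e^{-\beta}u^d .$$
Letting $u\to0$ proves the theorem in the Poisson model. The binomial model follows from (4), and the statement about $M_n$ follows from (1). ∎

## 4. Proof of Theorem 2

Here $k=1$. Put $G_p=G(p,1)$ and $\sigma=2^{-d-2}$. If $s\to\infty$ and $sp\sim\log s$, then $se^{-sp}=s^{o(1)}$. Proposition 7 then gives, for large $s$,
$$d_{TV}\big(\#(I_p(\Pi_s)\cap G_p),\ \mathrm{Po}(se^{-sp}\mu(G_p))\big)\le s^{-\sigma},\qquad\text{with }\mu(G_p)\to1. \tag{7}$$
Almost surely $\#\Pi_s=s+O(s^{2/3})$. Hence, almost surely, for all large $n$,
$$\mathcal X_{N_n}\text{ and }\mathcal X_n\text{ both belong to }\{\Pi_s:\ n^-\le s\le n^+\}. \tag{8}$$

For $c>0$, define the eventually decreasing sequences
$$p^+(n)=\frac{\log n+c\log\log n}n,\qquad p^-(n)=\frac{\log n-\log(c\log\log n)}n .$$
They satisfy $ne^{-np^+(n)}=(\log n)^{-c}$ and $ne^{-np^-(n)}=c\log\log n$. Since $(d_n-1)\log n=nM_n-\log n$, it suffices to prove that, almost surely:

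- if $c>2$, then $p^-(n)\le M_n\le p^+(n)$ for all large $n$;
- if $c<2$, then $M_n\ge p^+(n)$ infinitely often and $M_n\le p^-(n)$ infinitely often.

We use the times $n_j=\lceil\exp(j^a)\rceil$, with $a\in(0,1)$ to be chosen, and always take $j$ large. Note that $\log n_j\sim j^a$ and $(n_j-n_{j-1})/n_j\sim aj^{a-1}$.

### 4.1 The case $c>2$

Choose $1/c<a<1/2$, and put $s=n_{j-1}$ and $s'=n_{j+2}$. Then $(s'-s)(\log s)/s\to0$. By (8), almost surely, for large $j$,
$$\Pi_s\subset\mathcal X_{N_n}\subset\Pi_{s'}\qquad\text{for all }n\in[n_j,n_{j+1}].$$

*Upper bound.* Let $p=p^+(n_{j+1})$. If $M_n>p^+(n)$ for some $n$ in this range, then by (2) some point of $\Pi_{s'}$ has no other point of $\Pi_s$ in its ball. The expected number of such points is $s'e^{-sp}\sim j^{-ac}$. This is summable, so the Borel–Cantelli lemma applies.

*Lower bound.* Let $p=p^-(n_j)$. If $I_p(\Pi_{s'})$ meets $\Pi_s$, then by (2) we have $M_n\ge p\ge p^-(n)$ throughout the range. Let $V=\#(I_p(\Pi_{s'})\cap G_p)$, so that $EV\sim ac\log j$. Given the set $\Pi_{s'}$, its points belong to $\Pi_s$ independently with probability $s/s'$. By (7),
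$$P\big(I_p(\Pi_{s'})\cap\Pi_s=\emptyset\big)\le E(1-s/s')^V\le e^{-(s/s')EV}+s^{-\sigma}=j^{-ac+o(1)} .$$
This is summable too.

### 4.2 The case $c<2$

Choose $1/2<a<1$ with $ac<1$. At stage $j$, let $p=p(j)$ be $p^+(n_j)$ or $p^-(n_j)$, according to the claim being proved. Put
$$\lambda_j=n_je^{-n_jp},\qquad\ell_j=n_j-n_{j-1},\qquad\theta_j=e^{-\ell_jp},\qquad J_j=I_p(\Pi_{n_{j-1}}).$$
Since $\ell_jp\sim aj^{2a-1}$, the numbers $\theta_j$ tend to zero faster than any power of $j$. Also
$$\theta_j\,E\#J_j=(n_{j-1}/n_j)\,\lambda_j. \tag{9}$$
By Lemma 5, (8) and Borel–Cantelli, almost surely, for large $j$,
$$I_{p(j)}(\Pi_{n_j})=I_{p(j)}(\mathcal X_{N_{n_j}})=I_{p(j)}(\mathcal X_{n_j}). \tag{10}$$

Let $P_j$ denote conditional probability given the process up to time $n_{j-1}$. Under $P_j$, the new points $\eta_j=\Pi_{n_j}\setminus\Pi_{n_{j-1}}$ form a Poisson process with intensity $\ell_j\mu$. They miss any given ball $B_x$ with probability $\theta_j$.

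Each ball $B_x$ with $x\in J_j$ contains exactly one point of $J_j$. Lemma 4, applied to the counting measure on $J_j$, gives two facts.

1. Every point of $\mathbb R^d$ lies in at most $\gamma$ of these balls.
2. At least $\#J_j/\gamma$ of these balls are pairwise disjoint. Indeed, repeatedly select a smallest remaining ball and delete the balls that meet it. Each step deletes at most $\gamma$ balls, including the selected one.

We use Lévy's conditional Borel–Cantelli lemma: events $A_j$ determined by time $n_j$ occur infinitely often, almost surely on the event $\{\sum_jP_j(A_j)=\infty\}$.

**Large values.** Take $p=p^+(n_j)$, so $\lambda_j\sim j^{-ac}$. By (7), (9) and Chebyshev's inequality for the Poisson law,
$$P\big(\#J_j<\lambda_j/(2\theta_j)\big)\le n_{j-1}^{-\sigma}+O(\theta_j/\lambda_j),$$
which is summable. By fact 2, almost surely, for large $j$,
$$P_j\big(I_p(\Pi_{n_j})\neq\emptyset\big)\ge1-(1-\theta_j)^{\#J_j/\gamma}\ge1-e^{-\lambda_j/(2\gamma)} .$$
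The sum over $j$ diverges. Lévy's lemma, (10) and (2) give $M_{n_j}\ge p^+(n_j)$ infinitely often.

**Small values.** Take $p=p^-(n_j)$, so $\lambda_j\sim ac\log j$. Let $H$ be the event that $\eta_j$ meets every ball $B_x$ with $x\in J_j$. Let $H_z$ be the event that $\eta_j$ meets each of these balls that does not contain $z$. Both events are increasing in $\eta_j$. The Harris inequality for Poisson processes [LP, Theorem 20.4] and fact 1 give
$$P_j(H)\ge(1-\theta_j)^{\#J_j},\qquad P_j(H)\ge(1-\theta_j)^\gamma P_j(H_z),\qquad P_j(H_z,\ \eta_j\cap B_z=\emptyset)\le\theta_jP_j(H_z).$$
On $H$, only new points can belong to $I_p(\Pi_{n_j})$. Put
$$O_j=\{z:B_z\cap\Pi_{n_{j-1}}=\emptyset\},\qquad Y_j=\ell_j\theta_j\,\mu(O_j).$$
By the Mecke formula,
$$P_j\big(H,\ I_p(\Pi_{n_j})\ne\emptyset\big)\le\ell_j\int_{O_j}P_j(H_z,\ \eta_j\cap B_z=\emptyset)\,\mu(dz)\le(1-\theta_j)^{-\gamma}\,Y_j\,P_j(H).$$

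Choose $\omega>1$ with $\omega ac<1$, and let $C_j=\{\theta_j\#J_j\le\omega\lambda_j,\ Y_j\le1/4\}$. On $C_j$, for large $j$,
$$P_j\big(I_p(\Pi_{n_j})=\emptyset\big)\ge\tfrac12(1-\theta_j)^{\omega\lambda_j/\theta_j}=j^{-\omega ac+o(1)}\ge1/j. \tag{11}$$
We have $EY_j=\lambda_j\ell_j/n_j\to0$. With (9) and Markov's inequality, this gives
$$\liminf_jP(C_j)\ge1-1/\omega=:3\zeta>0.$$

Let $R_i$ be the proportion of $j\in(2^i,2^{i+1}]$ for which $C_j$ occurs. For large $i$ we have $ER_i\ge2\zeta$, and so $P(R_i\ge\zeta)\ge\zeta$. With probability at least $\zeta$, therefore, $R_i\ge\zeta$ infinitely often, and then $\sum_j\mathbf 1_{C_j}/j=\infty$.

By (11), Lévy's lemma and (10), the event
$$\{I_{p(j)}(\mathcal X_{n_j})=\emptyset\text{ for infinitely many }j\}$$
has positive probability. It is invariant under finite permutations of the $X_i$, so it has probability one by the Hewitt–Savage law. By (10) and (2), $M_{n_j}\le p^-(n_j)$ infinitely often. ∎

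## 5. Proof of Theorem 3(a)

Only the cases with $\rho_n=(\log n)^{-\alpha}$ need proof. So $k=1$, $p=p_n$ and $\lambda=e^{-\beta}$. By (4) and Lemma 6(a), it suffices to show that $b(\mathbb R^d)=O(t^{-\alpha})$. Constants may depend on $d$, $\beta$, $L$ and the norm, but not on $f$ or $n$.

Call $(x,y)$ *separated* if $y\notin B_x$ and $x\notin B_y$. Put $D(x,y)=\mu(B_x\setminus B_y)=\mu(B_y\setminus B_x)$. Then
$$b(\mathbb R^d)=\frac{\lambda t}p\iint_{x\sim y,\ (x,y)\text{ separated}}e^{-nD(x,y)}\,\mu(dx)\mu(dy). \tag{12}$$
For $0<\delta\le1/2$, let $S_\delta$ be the set of separated pairs with $D\le\delta p$, and let $E_\delta$ be its projection on the first coordinate. Both sets are $\sigma$-compact, because $r_p$ and $D$ are continuous. We shall prove
$$\mu^2(S_\delta)\le2\gamma\delta p\,\mu(E_\delta), \tag{13}$$
$$\mu(E_\delta)\le C\delta^\alpha. \tag{14}$$
Write $e^{-nD}=\int_0^\infty e^{-v}\mathbf 1\{D\le vp/t\}\,dv$ on $S_{1/2}$, and use (3) for the remaining pairs. Then (12)–(14) give the required bound
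$$b(\mathbb R^d)\le C\lambda t\int_0^\infty e^{-v}(v/t)^{1+\alpha}\,dv+2\gamma\lambda te^{-t/2}=O(t^{-\alpha}).$$

**Proof of (13).** Fix $x$, and let $S=\{y:(x,y)\in S_\delta\}\subset B_x^c$. Apply Lemma 4 with $r=0$ to the restriction of $\mu$ to $B_x^c$. It gives $\mu\{y\in S:z\in B_y\}\le\gamma\delta p$ for every $z$. Integrate this over $z\in B_x$ with respect to $\mu$. Since $\mu(B_x\cap B_y)\ge p/2$ for $y\in S$, we get $\mu(S)\,p/2\le\gamma\delta p^2$, which proves (13).

**Proof of (14) for $d=1$ and any density.** Let $\Phi$ be the distribution function of $\mu$, and put $\psi(x)=\Phi(x-r_x)$. This function is nondecreasing, because $r_p$ is 1-Lipschitz. Call $x$ a *left member* if $(x,y)\in S_\delta$ for some $y>x$. For such a pair,
$$\psi(x)\le\Phi(x)\le\psi(y)\le\psi(x)+\delta p,\qquad\Phi(y)\ge\psi(x)+p .$$
Let $x'>x$ be another left member. If $x'\le y$, then
$$\Phi(x')\le\psi(x')+\delta p\le\psi(y)+\delta p\le\Phi(x)+2\delta p .$$
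If $x'>y$, then $\Phi(x')\ge\psi(x)+p\ge\Phi(x)+p/2$.

So within any half-open interval of length $p/2$, the $\Phi$-values of left members form a set of diameter at most $2\delta p$. At most $3/p$ such intervals cover $[0,1)$, and $\Phi(X_1)$ is uniform. Hence the left members have measure at most $6\delta$. By symmetry, $\mu(E_\delta)\le12\delta$.

For bounded densities we need a bound on the mass of points of small half-space depth. The exponent is the one known for the "wet part" of a convex body [BL].

**Lemma 8.** Let $\nu$ be a measure on $Q=[0,1]^d$ with density at most 1, and let $\delta>0$. Let $\mathcal H$ be the family of open half-spaces of $\nu$-measure at most $\delta$. The points of $Q$ that lie on the boundary of some member of $\mathcal H$ are contained in a set of $\nu$-measure at most $C_d\delta^\alpha$.

*Proof.* We may assume $\delta\le1$. The set $K=Q\setminus\bigcup\mathcal H$ is compact and convex, and the points in question lie outside its interior.

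Let $T\subset Q$ be compact, convex and disjoint from $K$. The compact convex sets $T\setminus H$, for $H\in\mathcal H$, have empty intersection. By Helly's theorem, at most $d+1$ members of $\mathcal H$ cover $T$, so $\nu(T)\le(d+1)\delta$. If $K=\emptyset$, take $T=Q$ to finish. Otherwise, by exhaustion, every open half-space disjoint from $K$ has measure at most $(d+1)\delta$.

We use Dudley's approximation theorem [Du], which is trivial for $d=1$. For $0<h\le1$, a nonempty compact convex $K\subset Q$ is contained in an intersection $K'$ of at most $C_dh^{-(d-1)/2}$ closed half-spaces, with every point of $K'$ within Euclidean distance $h$ of $K$. By Steiner's formula, $|K'\setminus\operatorname{int}K|\le C_dh$. Thus
$$\nu(Q\setminus\operatorname{int}K)\le C_d\big(h+h^{-(d-1)/2}\delta\big).$$
Take $h=\delta^\alpha$. ∎

**Proof of (14) for $f\in\mathcal F_L$ with $L<\infty$.** Since $f\le L$, we have $r_x\ge cp^{1/d}$ for all $x$, with a constant $c>0$. Divide $[0,1]^d$ into $m^d\le C/p$ congruent cubes of diameter at most $cp^{1/d}$, and let $Q$ be one of them.

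Let $x\in Q$ and $(x,y)\in S_\delta$. Then $Q\subset B_x$. Since $x\notin B_y$, some open half-space $H$ with $x\in\partial H$ misses $B_y$. Hence
$$\mu(Q\cap H)\le\mu(B_x\setminus B_y)\le\delta p .$$
Rescale $Q$ to the unit cube and multiply $\mu|_Q$ by $m^d/L$. The resulting measure has density at most 1, and it gives the image of $H$ mass at most $C\delta$. Lemma 8 gives $\mu(E_\delta\cap Q)\le Cm^{-d}\delta^\alpha$. Summing over $Q$ proves (14), and with it Theorem 3(a). ∎

## 6. Proof of Theorem 3(b) and (c)

The norm is now Euclidean, $p=p_n$, and $n$ is large.

### 6.1 Blocks with many clustered points

A *block* is a ball $B(o,R)$ of $n\mu$-mass $m\ge t$ such that $\mu(B(o,3R)\setminus B(o,R))=0$. For $x$ in a block we have $r_x\le2R$, so $B_x$ contains no mass outside the block. We describe three types of block, in coordinates where $B(o,R)$ is the unit ball. "Mass" in this subsection means $n\mu$-mass.

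**Type A, for $k\ge2$.** Spread mass $m=t$ uniformly over the ball. Then $B_x$ contains the whole block for every $x$ in it. Given that the block contains fewer than $k$ points of $\eta$, it contains at least one with probability at least $t/(1+t)\ge1/2$. Any such point belongs to $I_p(\eta\cup\{x\})$. So every point of the block is $\frac12$-clustered.

**Types B and C, for $k=1$.** Let $m=t+1$ and $\Sigma=\{z:1-h\le\|z\|\le1\}$. The constant $c_0=c_0(d)>0$ is chosen below.

- In type B, the mass is uniform on the ball and $h=c_0t^{-2/(d+1)}$.
- In type C, defined for $d\ge2$, the mass is uniform on $\Sigma$ and $h=c_0t^{-2/(d-1)}$.

Suppose that $z,w$ lie in the unit ball and $\|w-z\|>2-3h$. Then $\|w\|>1-3h$, and $\|w+z\|^2\le12h$ by the parallelogram law. For fixed $z$, the directions of such $w$ therefore lie in a spherical cap of radius $O(\sqrt h)$. Their mass is at most $C_dth^{(d+1)/2}$ in type B, and at most $C_dth^{(d-1)/2}$ in type C. Choose $c_0$ so that this mass is at most 1. Then
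$$r_z\le2-3h\qquad\text{for every $z$ in the block.}$$

For $x\in\Sigma$, let $T_x$ be the set of $y\in\Sigma$ that make an angle at most $\sqrt h$ with $-x$. In both types, the mass of $T_x$ is at least a constant $c_1(d)>0$. For $y\in T_x$,
$$\|x-y\|\ge(1-h)(1+\cos\sqrt h)\ge(1-h)(2-h/2)>2-3h,$$
so $(x,y)$ is separated. Also $x\sim y$, because $2t>t+1$.

The part of the block outside $B_x$ has mass 1 and contains $T_x$. Given $\eta\cap B_x=\emptyset$, with probability at least $c_1/e$ the block contains exactly one point of $\eta$, and this point lies in $T_x$. It then belongs to $I_p(\eta\cup\{x\})$. So every point of $\Sigma$ is $(c_1/e)$-clustered. The set $\Sigma$ carries at least a fraction $h$ of the mass in type B, and all of it in type C.

Use type A if $k\ge2$. Use type C if $k=1$, $d\ge2$ and $L=\infty$. Use type B otherwise. In each case there are constants $c,\kappa>0$ such that at least a fraction $c\rho_n$ of the mass of a block is $\kappa$-clustered.

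### 6.2 Inserting blocks into a density

**Lemma 9.** For every $f\in\mathcal F_L$ and $\delta>0$, there are $c'>0$ and $f_n\in\mathcal F_L$ such that, for all large $n$,
$$\|f_n-f\|_1<\delta\qquad\text{and}\qquad\Delta_n(f_n)\ge c'\rho_n .$$

*Proof.* We may assume that $\operatorname{ess\,sup}f<L$, since such densities are dense in $\mathcal F_L$. For $L<\infty$, mix with the uniform density. For $L=\infty$, truncate and normalise.

Take a small cube $Q_0\subset[0,1]^d$ of volume $v$. Let $c_2=6^{-d}|B(0,1)|$ and $j=\lfloor(c_2vn/m)^{1/d}\rfloor$. Divide $Q_0$ into $j^d$ congruent cubes. At the centre of each, place a block whose radius is one sixth of the side length. Set $f_n=0$ on the rest of $Q_0$. Outside $Q_0$, let $f_n$ be the multiple of $f$ that makes $f_n$ a probability density.

The blocks have total probability $j^dm/n\le c_2v$, and this tends to $c_2v$. On blocks of types A and B we have $f_n\le1$. As $v\to0$, the multiplier outside $Q_0$ tends to 1 uniformly in $n$. So for a small fixed $v$ we have $f_n\in\mathcal F_L$ and $\|f_n-f\|_1<\delta$.

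For large $n$, the $\kappa$-clustered points have $f_n$-probability at least $c\,c_2v\rho_n/2$. Lemma 6(b) and (4) give, in either model and for some $c''>0$,
$$\Delta_n(f_n)\ge c''\rho_n-\big|e^{-\lambda}-e^{-e^{-\beta}}\big|-O(n^{-1/4}\log n).$$
The middle term is zero if $k=1$. If $k\ge2$, it is $o(1)=o(\rho_n)$. ∎

Lemma 9 proves part (b).

For part (c), we first check that $\Delta_n$ is continuous in $L^1$ for fixed $n$. If $\|f-f'\|_1\le\delta$, the two samples can be coupled to agree except with probability at most $n\delta$. The functions $U$ for $f$ and $f'$ differ by at most $\delta$. By (1), on equal samples the two counts agree unless $|U(X_i,X_j)-p|\le\delta$ for some $i\ne j$. This has probability at most $2n^2\delta$. Hence $|\Delta_n(f)-\Delta_n(f')|\le3n^2\delta$.

The space $\mathcal F_L$ is complete in the $L^1$ metric. For each large $i$, the set
$$\{f\in\mathcal F_L:\ \Delta_n(f)>\varepsilon_n\rho_n\text{ for some }n\ge i\}$$
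is open by continuity, and dense by Lemma 9. For each nondegenerate cube $Q\subset[0,1]^d$ with rational vertices, the set $\{f\in\mathcal F_L:\int_Qf>0\}$ is also open and dense. By Baire's theorem, these countably many sets have a common element, and it has the properties required in (c). ∎
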